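\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Ol{\mathcal{O}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\n{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\Lie{\mathrm{Lie}}
\def\Ad{\mathrm{Ad}}
\def\Hom{\mathrm{Hom}}
\def\Spec{\mathrm{Spec}}
\def\GL{\mathrm{GL}}
\def\gr{\mathrm{gr}}
\def\dR{\mathrm{dR}}
\def\Zip{G\textrm{-}\mathrm{Zip}^\mu}
\def\BT{BT^{G,\mu}}
\def\ra{\rightarrow}
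\def\lra{\longrightarrow}

\begin{document}

\title[Smoothness of the de Rham $F$-gauge period map]{Smoothness of the de Rham $F$-gauge period map for Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that the good reduction of a Shimura variety of Hodge type maps smoothly to Drinfeld's stack of de Rham $F$-gauges with $G$-structure. We compute the base change of this map to a smooth chart: it is obtained from the corresponding fiber product over the stack of $G$-zips by extracting $p$-th roots of functions with independent differentials. No prismatic theory is used, and $p=2$ is allowed. The argument also gives the smoothness of the zip period map and the algebraicity of Drinfeld's stack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p$, the de Rham cohomology of a family of abelian varieties has a Hodge filtration, a conjugate filtration and a flat connection. The filtrations, together with the Frobenius identification of their graded pieces, form an $F$-zip \cite{MW, PWZ}. If one also remembers the connection, one gets a de Rham $F$-gauge. This paper is about the period map defined by the second structure on a Shimura variety.\\

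Fix a prime $p$. Let $X$ be the special fiber, over the residue field $\kappa$ of the local reflex field, of the integral canonical model \cite{Kis, KM} of a Shimura variety of Hodge type whose level at $p$ is hyperspecial. Let $G/\F_p$ and $\mu$ be the attached reductive group and minuscule cocharacter. C.~Zhang \cite{Zha} constructed (for $p>2$) a smooth morphism $\zeta: X\ra \Zip$ to the stack of $G$-zips, whose fibers are the Ekedahl-Oort strata. Drinfeld \cite{Dri} introduced a smooth algebraic stack $\BT_1$ over $\Zip$. Its points with values in a smooth scheme are the $G$-zips equipped with a flat connection whose $p$-curvature is determined by its Kodaira-Spencer map. Shen calls these objects de Rham $F$-gauges with $(G,\mu)$-structure. Our purpose is to give an elementary proof of the following theorem of his (\cite{Shen} Theorems 1.1 and 4.1).

\begin{theorem}[Theorem \ref{thm main}]\label{thm intro}
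The Gauss-Manin connection makes the universal $G$-zip on $X$ into a de Rham $F$-gauge with $(G,\mu)$-structure. If $\xi$ denotes its classifying morphism, then the diagram
\[\xymatrix{ X\ar[r]^-\xi\ar[rd]_\zeta & \BT_1\ar[d]^\pi\\ & \Zip }\]
commutes, and all three morphisms are smooth. This holds over $\kappa$, and hence over $\overline{\F}_p$.
\end{theorem}

The main assertion is the smoothness of $\xi$. It is not a formal consequence of that of $\zeta$, because $\pi$ is a gerbe under an infinitesimal group scheme. Shen proves it by identifying the formal neighborhoods of $X$ with deformation spaces of $\BT_\infty=\varprojlim \BT_m$. This uses Ito's theory of prismatic displays \cite{Ito}, and the return to level one uses the theorem of Gardner-Madapusi \cite{GM} that the transition maps are smooth. Imai-Kato-Youcis \cite{IKY} and Madapusi-Youcis \cite{MY} prove a stronger result: the $p$-adic completion of the integral model is formally \'etale over $\BT_\infty$. Their proofs also go through the syntomic stacks of \cite{GM}.\\

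We stay at level one and work only with smooth schemes. The theorem is deduced from the following criterion.

\begin{theorem}[Theorem \ref{thm criterion} and Proposition \ref{prop stack}]
Let $S$ be a smooth scheme over a perfect field. A morphism $S\ra \BT_1$ is smooth if and only if the Kodaira-Spencer map of the corresponding de Rham $F$-gauge is surjective.
\end{theorem}

Here is the idea. Let $T\ra \BT_1$ be a smooth chart, and put $W=S\times_{\Zip}T$. On $W$ we have one $G$-zip and two connections, whose difference is a vector valued $1$-form $\eta$. The condition on the $p$-curvature shows that $\ker\eta$ is a foliation. So the components of $\eta$ locally generate the same module as some exact forms $dh_1,\dots,dh_n$. On a smooth scheme over $W$, the two connections agree exactly when the $h_i$ become $p$-th powers. Thus, locally on $W$,
\[ S\times_{\BT_1}T=\Spec\,\Ol_W[z_1,\dots,z_n]/(z_1^p-h_1,\dots,z_n^p-h_n). \]
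The surjectivity of the Kodaira-Spencer map makes $W$ smooth over $T$ and the $dh_i$ independent in $\Omega^1_{W/T}$. The Jacobian criterion finishes the proof.\\

The smoothness of $\zeta$ is proved along the way. The same fiber product gives a short construction of $\BT_1$ and the smoothness of $\pi$, so we do not assume the main theorems of \cite{Zha} or \cite{Dri}. The input from Shimura varieties consists of three standard properties of the models of Kisin and Kim-Madapusi Pera, stated in subsection \ref{subsection models}. The results of \cite{Shen} on dual BGG complexes in the PEL case are a separate topic, which we do not treat.

Several ingredients have precedents. A Kodaira-Spencer criterion for formal \'etaleness over $\BT_\infty$ appears in \cite{MY} Remarks 5.2.1 and 5.2.2. The equations \eqref{eq eta} for the difference of two connections are Drinfeld's (\cite{Dri} subsection 5.2), who uses them to prove that $\pi$ is a gerbe. Equation \eqref{eq standard} is the reduction modulo $p$ of the equation for the connection in Faltings' versal deformation (\cite{Fal} section 7), and solving such equations on an \'etale cover is an idea found in Vasiu's work \cite{Vas}. The use of the divided Frobenius to trivialize the universal $G$-zip comes from \cite{Zha}, see also \cite{Yan}. Our contribution is the direct computation of the fiber product by means of the foliation $\ker \eta$.\\

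Section 2 recalls foliations and $G$-zips. Section 3 proves the criterion and constructs the moduli stack. Section 4 constructs the de Rham $F$-gauge on $X$ and applies the criterion to it.

\section{Preliminaries}

In this section and the next, $k$ is a perfect field of characteristic $p$, and a smooth scheme means a smooth $k$-scheme. We write $\T_S$ for the tangent sheaf of $S$, and $(\cdot)^{(p)}$ for pullback by the absolute Frobenius. Recall that a function $h$ on a smooth scheme satisfies $dh=0$ if and only if it has a $p$-th root, and that this root is unique.

\subsection{Foliations in characteristic $p$}
The following form of the Frobenius integrability theorem is classical, cf. \cite{Eke}. We include a proof, which uses the projector from the proof of Cartier descent in \cite{Kat70} Theorem 5.1.

\begin{lemma}\label{lemma foliation}
Let $W$ be a smooth scheme and $\K\subset \T_W$ a subbundle of corank $n$, stable under brackets and $p$-th powers. Then Zariski locally the annihilator $\K^\perp\subset\Omega^1_W$ has a basis of the form $dh_1,\dots,dh_n$.
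\end{lemma}
\begin{proof}
We work near a closed point $w$. Choose regular parameters $x_1,\dots,x_m,y_1,\dots,y_n$ at $w$ such that the $dx_j$ restrict to a basis of $\K^\vee$. Let $\delta_1,\dots,\delta_m$ be the dual basis of $\K$. The vector fields $[\delta_i,\delta_j]$ and $\delta_j^p$ lie in $\K$ and kill $x_1,\dots,x_m$, so they vanish. Hence the operator
\[\Pi_j=\sum_{r=0}^{p-1}\frac{(-x_j)^r}{r!}\,\delta_j^r\]
commutes with $\delta_i$ for $i\neq j$, and $\delta_j\Pi_j=0$ by telescoping. So $h_i=\Pi_1\cdots\Pi_m(y_i)$ is killed by $\K$. Since $h_i\equiv y_i$ modulo $(x_1,\dots,x_m)$, the $x_j$ and $h_i$ are again regular parameters. Thus the $dh_i$ are independent at $w$, and form a basis of $\K^\perp$ near $w$.
\end{proof}

\subsection{$G$-zips and their frames}\label{subsection zips}
Let $G$ be a connected reductive group over $\F_p$ and $\mu$ a minuscule cocharacter of $G_k$. Thus $\g=\Lie\,G_k$ is the sum of weight spaces $\uu_-,\mathfrak{l},\uu_+$ of weights $-1,0,1$. Let $P_\pm=L\ltimes U_\pm$ be the corresponding parabolic subgroups. Put
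\[\p=\Lie\,P_+,\qquad \n=\uu_-^{(p)}\subset\g^{(p)}=\g,\qquad n=\dim\n=\dim\g/\p.\]
The bracket and the $p$-operation vanish on $\n$, because the weights $-2$ and $-p$ do not occur in $\g$. For a $k$-scheme $S$, let
\[\sigma:\g\otimes\Ol_S\lra\n\otimes\Ol_S\]
be the projection to $\uu_-\otimes\Ol_S$ followed by the $p$-linear map $u\otimes f\mapsto u^{(p)}\otimes f^p$. Sections in the image of $\sigma$ are killed by all derivations of $\Ol_S$.

A $G$-zip of type $\mu$ on $S$ consists of a right $G$-torsor $I$, reductions $I_+,I_-\subset I$ to $P_+$ and $P_-^{(p)}$, and an isomorphism of $L^{(p)}$-torsors $\varphi: I_+^{(p)}/U_+^{(p)}\ra I_-/U_-^{(p)}$. By a \emph{frame} we mean a pair $(e_+,e_-)$ of sections of $I_+$ and $I_-$ such that $\varphi$ takes the class of $e_+^{(p)}$ to the class of $e_-$. The frames form a torsor $S^\#\ra S$ under the smooth group
\[E_\mu=P_+\times_{L^{(p)}}P_-^{(p)},\]
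where $P_+$ maps to $L^{(p)}$ through the Frobenius of $L$. As the Frobenius has zero differential,
\[\Lie\,E_\mu=\p\oplus\n.\]
A frame defines an element $g\in G(S)$ by $e_-=e_+g$. Every $g$ arises from a framed $G$-zip, which is unique up to unique isomorphism. Therefore (\cite{PWZ} Proposition 3.11)
\[\Zip=[E_\mu\backslash G_k],\qquad S^\#=S\times_{\Zip}G_k.\]

\section{De Rham $F$-gauges}

\subsection{Definition and local equations}
Let $(I,I_+,I_-,\varphi)$ be a $G$-zip of type $\mu$ on a smooth scheme $S$, and $\nabla$ a connection on $I$. For a local section $e_+$ of $I_+$, write $\nabla=d+\omega_+$ with $\omega_+\in\g\otimes\Omega^1_S$. The classes of the forms $\omega_+$ modulo $\p$ glue to the \emph{Kodaira-Spencer map}
\[\theta_\nabla:\T_S\lra I_+(\g/\p),\]
where $I_\pm(\cdot)$ denotes the associated vector bundle. Note that $\varphi$ identifies $I_+(\g/\p)^{(p)}$ with $I_-(\n)$.

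\begin{definition}[\cite{Dri} 4.2.1, \cite{Shen} subsection 3.3]\label{def gauge}
A de Rham $F$-gauge with $(G,\mu)$-structure on $S$, or briefly a gauge, is a $G$-zip of type $\mu$ together with a flat connection $\nabla$ on $I$ such that
\begin{enumerate}
\item $\nabla$ preserves $I_-$, and $\varphi$ is horizontal for the canonical connection on its source;
\item the $p$-curvature $\psi_\nabla:\T_S^{(p)}\ra I_-(\n)$ is equal to $-\varphi\circ\theta_\nabla^{(p)}$.
\end{enumerate}
An isomorphism of gauges is a horizontal isomorphism of $G$-zips. We call a gauge versal if $\theta_\nabla$ is surjective.
\end{definition}

The sign in (2) is Drinfeld's. Gauges pull back along all morphisms of smooth schemes, and they satisfy \'etale descent.

Suppose that a frame $(e_+,e_-)$ is given. Let $\omega_+$ and $\omega$ be the forms of a connection $\nabla$ with respect to $e_+$ and $e_-$. They are related by
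\begin{equation}\label{eq change}
\omega_+=\Ad(g)\,\omega-dg\cdot g^{-1}.
\end{equation}
Condition (1) says that $\omega$ has values in $\n$. In that case the curvature is $d\omega$, since $\n$ is abelian. Since the $p$-operation on $\n$ also vanishes, Jacobson's formula gives $(\partial+\omega(\partial))^p=\partial^p+\partial^{p-1}(\omega(\partial))$ for a vector field $\partial$. Thus $\nabla$ defines a gauge if and only if
\begin{equation}\label{eq gauge}
\omega\in\n\otimes\Omega^1_S,\qquad d\omega=0,\qquad
\partial^{p-1}(\omega(\partial))-\omega(\partial^p)=-\sigma(\omega_+(\partial))
\end{equation}
for all local vector fields $\partial$. The gauges that we need to construct all have the following local form.

\begin{lemma}\label{lemma standard}
Let $x_1,\dots,x_m$ be \'etale coordinates on $S$, with dual vector fields $\partial_j$. If
\begin{equation}\label{eq standard}
\omega=\sum_j\sigma(\omega_+(\partial_j))\,x_j^{p-1}dx_j,
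\end{equation}
then $\nabla$ defines a gauge.
\end{lemma}
\begin{proof}
The coefficients $\sigma(\omega_+(\partial_j))$ have values in $\n$ and are killed by derivations. This gives the first two conditions in \eqref{eq gauge}. Both sides of the third are $p$-linear in $\partial$, the left side because it is the $p$-curvature of a flat connection (\cite{Kat70} Proposition 5.2). So we may take $\partial=\partial_j$. The condition then follows from $\partial_j^p=0$ and $\partial_j^{p-1}(x_j^{p-1})=(p-1)!=-1$.
\end{proof}

\subsection{Versal gauges and smoothness}

\begin{lemma}\label{lemma frames}
Suppose that $S$ carries a versal gauge. Let $g,\omega_+,\omega$ be attached to the tautological frame on $S^\#$. Then $g:S^\#\ra G_k$ is smooth, and $\omega:\T_{S^\#/G_k}\ra\n\otimes\Ol_{S^\#}$ is surjective. In particular $S\ra\Zip$ is smooth.
\end{lemma}
\begin{proof}
At a geometric point $s$ of $S^\#$, consider the linear map
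\[(\omega_+,\omega):T_sS^\#\lra\g\oplus\n.\]
On the fiber of $S^\#\ra S$ through $s$, the pair $(\omega_+,\omega)$ is the Maurer-Cartan form of $E_\mu$. So the image contains $\Lie\,E_\mu=\p\oplus\n$. The induced map to $\g/\p$ is given by $\theta_\nabla$, which is onto. Hence $(\omega_+,\omega)$ is surjective. By \eqref{eq change}, so is $(dg\cdot g^{-1},\omega)$. This proves the first two assertions. The last one follows because $g$ is the base change of $S\ra\Zip$ by the smooth cover $G_k\ra\Zip$.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop key}
Let $S$ and $T$ be smooth schemes with gauges $\underline{I}$ and $\underline{J}$. Assume that $\underline{I}$ is versal. Then the functor on smooth schemes
\[Y\longmapsto\{(a:Y\ra S,\ b:Y\ra T,\ a^\ast\underline{I}\simeq b^\ast\underline{J})\}\]
is represented by a scheme $Z(S,T)$ which is smooth over $T$. Moreover, $Z(S,T)$ is finite flat of degree $p^n$ over $W=S\times_{\Zip}T$.
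\end{proposition}
\begin{proof}
The stack $\Zip$ has affine diagonal, so $W$ is a scheme. It is smooth over $T$ by Lemma \ref{lemma frames}. On $W$ the two $G$-zips are identified. By Definition \ref{def gauge} (1), the difference of the two connections is a $1$-form
\[\eta:\T_W\lra I_-(\n).\]
Our functor sends $Y$ to the set of morphisms $c:Y\ra W$ such that the $1$-form $c^\ast\eta$ on $Y$ is zero.

We claim that $\eta$ is surjective on $\T_{W/T}$, and that $\K=\ker\eta$ is stable under brackets and $p$-th powers. This can be checked \'etale locally on $T$, so we may assume that $\underline{J}$ has a frame. Then
\[W=S^\#\times_{G_k}T,\qquad \eta=\omega_{S^\#}-\omega_T,\]
where the two terms are the pullbacks of the forms $\omega$ of the two factors. The sheaf $\T_{W/T}$ is the pullback of $\T_{S^\#/G_k}$, and $\omega_T$ vanishes on it. So the surjectivity follows from Lemma \ref{lemma frames}. The two framed gauges on $W$ have the same $g$. When we subtract their equations \eqref{eq gauge}, the term $dg\cdot g^{-1}$ of \eqref{eq change} therefore cancels, and we get
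\begin{equation}\label{eq eta}
d\eta=0,\qquad \partial^{p-1}(\eta(\partial))-\eta(\partial^p)=-\sigma\big(\Ad(g)\,\eta(\partial)\big).
\end{equation}
If $\eta(\partial)=\eta(\partial')=0$, the first equation gives $\eta([\partial,\partial'])=0$ and the second gives $\eta(\partial^p)=0$. The claim is proved.

By Lemma \ref{lemma foliation}, $W$ is covered by open subschemes $W'$ on which $\K^\perp$ has a basis $dh_1,\dots,dh_n$. The components of $\eta$ in a local trivialization of $I_-(\n)$ form another basis. This has two consequences. First, the $dh_i$ are independent in every fiber of $\Omega^1_{W'/T}$. As $d(z_i^p-h_i)=-dh_i$, the Jacobian criterion shows that
\[Z'=\{z_1^p=h_1,\ \dots,\ z_n^p=h_n\}\subset W'\times\mathbb{A}^n\]
is smooth over $T$. Second, for $Y$ smooth, a morphism $c:Y\ra W'$ satisfies $c^\ast\eta=0$ if and only if $d(c^\ast h_i)=0$ for all $i$. This happens if and only if $c$ lifts to $Z'$, and the lift is then unique.

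Thus the smooth scheme $Z'$ represents the part of the functor lying over $W'$. It is finite free of degree $p^n$ over $W'$. By Yoneda's lemma for smooth schemes, the $Z'$ glue to the required scheme $Z(S,T)$.
\end{proof}

By definition, $\BT_1$ is the smooth algebraic stack over $k$ whose restriction to smooth schemes is the stack of gauges. We prove its existence and uniqueness in the next subsection. The following theorem applies to any stack with this property.

\begin{theorem}\label{thm criterion}
The morphism $S\ra\BT_1$ defined by a versal gauge is smooth.
\end{theorem}
\begin{proof}
Let $T\ra\BT_1$ be a smooth surjection from a scheme; then $T$ is smooth. The algebraic space $S\times_{\BT_1}T$ is smooth over $S$, hence over $k$. Its functor of points on smooth schemes is the functor of Proposition \ref{prop key}. A smooth algebraic space is determined by this functor, since it has an \'etale presentation by smooth schemes. So
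\[S\times_{\BT_1}T\simeq Z(S,T),\]
which is smooth over $T$.
\end{proof}

\subsection{The moduli stack}
Part (1) below is due to Drinfeld when $\mu$ is defined over $\F_p$ (\cite{Dri} Lemma 4.1.2 and subsection 4.4), and is used for general $\mu$ in \cite{Shen}. A reader who accepts it can go directly to section 4.

\begin{proposition}\label{prop stack}
\begin{enumerate}
\item The stack $\BT_1$ exists and is unique. Forgetting the connection defines a smooth morphism $\pi:\BT_1\ra\Zip$.
\item If a morphism $S\ra\BT_1$ is smooth, then the corresponding gauge is versal.
\end{enumerate}
\end{proposition}
\begin{proof}
We first construct a versal gauge on an \'etale cover of $G_k$. Let $y\in G_k$ be a closed point. Choose an open neighborhood $g:G'\hookrightarrow G_k$ of $y$ with \'etale coordinates $x_1,\dots,x_m$ vanishing at $y$. For the framed $G$-zip defined by $g$ and a form $\omega=\sum w_j\,dx_j$, equation \eqref{eq standard} reads
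\[w_j=x_j^{p-1}\,\sigma\big(\Ad(g)\,w_j-\partial_jg\cdot g^{-1}\big),\qquad 1\leq j\leq m.\]
Regard these as equations on $G'\times\n^m$. Their Jacobian matrix with respect to the $w_j$ is the identity. So they define a scheme \'etale over $G'$, which carries a gauge by Lemma \ref{lemma standard}. This scheme contains the point $(y,0)$. There $\omega_+=-dg\cdot g^{-1}$ maps the tangent space onto $\g$, so the gauge is versal on a neighborhood of that point. Let $S_0$ be the disjoint union of finitely many such neighborhoods whose images cover $G_k$. Then $S_0\ra\Zip$ is smooth and surjective. By Proposition \ref{prop key}, for every gauge on a smooth scheme $T$ the morphism $Z(S_0,T)\ra T$ is smooth and surjective. In particular, every gauge is \'etale locally a pullback from $S_0$.

(1) The scheme $S_1=Z(S_0,S_0)$ is smooth over both factors, by symmetry. Its iterated fiber products over $S_0$ are therefore smooth. By Yoneda's lemma, composition of isomorphisms makes $S_1\rightrightarrows S_0$ a smooth groupoid. The quotient $[S_0/S_1]$ is a smooth algebraic stack (\cite{Sta} Tag 04TK). Its restriction to smooth schemes is the stack of gauges: both are \'etale stacks in which every object comes locally from $S_0$, and in which isomorphisms between such objects are classified by $S_1$.

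If $\mathscr{B}$ is another smooth algebraic stack with this restriction, then Theorem \ref{thm criterion} and its proof show that $S_0\ra\mathscr{B}$ is smooth and surjective, and that $S_0\times_{\mathscr{B}}S_0=S_1$. So $\mathscr{B}\simeq[S_0/S_1]$. Finally, the morphism of groupoids $S_1\ra S_0\times_{\Zip}S_0$ defines $\pi$. It is smooth because its composition with the smooth cover $S_0\ra\BT_1$ is smooth.

(2) The Kodaira-Spencer map of a pullback $f^\ast\underline{I}$ is $f^\ast\theta_\nabla\circ df$. The space $S_0\times_{\BT_1}S$ is smooth over $S_0$, so its gauge is versal. It surjects onto $S$, so the gauge on $S$ is versal too.
\end{proof}

\section{Applications to Shimura varieties}

\subsection{Integral canonical models}\label{subsection models}
Let $(\mathbf{G},\mathfrak{X})$ be a Shimura datum of Hodge type, $\mathcal{G}$ a reductive model of $\mathbf{G}$ over $\Z_p$, and $G=\mathcal{G}\otimes\F_p$. Let $\mathscr{S}$ be the integral canonical model of level $\mathcal{G}(\Z_p)K^p$, with $K^p$ sufficiently small. It is defined over the ring of integers $\Ol_E$ of the local reflex field, which is the Witt ring of its residue field $\kappa$. We put $X=\mathscr{S}\otimes\kappa$ and use sections 2 and 3 with $k=\kappa$.

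A symplectic embedding provides an abelian scheme $\A\ra\mathscr{S}$ and a $\Z_p$-lattice $M$ in the dual of the symplectic representation, such that $\mathcal{G}\subset\GL(M)$ is the stabilizer of a family of tensors $s_\alpha\in M^\otimes$. The Hodge cocharacter has a representative $\mu$ over $\Ol_E$, normalized so that $M\otimes\Ol_E=M^0\oplus M^1$ has weights $0$ and $1$. Let $\V=H^1_{\dR}(\A/\mathscr{S})$, with Hodge filtration $C^1\subset\V$ and Gauss-Manin connection $\nabla$.

The scheme $\mathscr{S}$ is smooth over $\Ol_E$ of relative dimension $n=\dim\g/\p$. We use the following facts from its construction. For $p>2$ see \cite{Kis} subsection 1.5, Proposition 2.3.5, Corollary 2.3.9 and their proofs; for $p=2$ see \cite{KM}.
\begin{itemize}
\item[(K1)] There are horizontal tensors $s_{\alpha,\dR}\in\V^\otimes$ such that, \'etale locally on $\mathscr{S}$, there is an isomorphism $M\otimes\Ol_{\mathscr{S}}\simeq\V$ taking $s_\alpha$ to $s_{\alpha,\dR}$ and $M^1\otimes\Ol_{\mathscr{S}}$ to $C^1$.
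\item[(K2)] The $s_{\alpha,\dR}$ are fixed by the crystalline Frobenius, which acts on tensors after inverting $p$.
\item[(K3)] For a closed point $x\in X$, the map from the universal deformation ring of $\A_x[p^\infty]$ to $\widehat{\Ol}_{\mathscr{S},x}$ is surjective.
\end{itemize}
The references give (K2) over the completed local rings, where it may be checked. It does not depend on the chosen lift of Frobenius, because the tensors are horizontal.

\subsection{The universal de Rham $F$-gauge}
Let $\mathcal{H}=\V|_X$, and write again $C^1$ for its Hodge filtration. The Dieudonn\'e crystal of $\A$ has horizontal maps $F$ and $V$ with $FV=p$ and $VF=p$ (\cite{BBM}). Their reductions $F:\mathcal{H}^{(p)}\ra\mathcal{H}$ and $V:\mathcal{H}\ra\mathcal{H}^{(p)}$ satisfy
\[\ker F=\mathrm{Im}\,V=(C^1)^{(p)},\qquad \ker V=\mathrm{Im}\,F=:D_0.\]
So $F$ and $V^{-1}$ induce a graded isomorphism
\[\varphi_{\mathcal{H}}:(\mathcal{H}/C^1\oplus C^1)^{(p)}\lra D_0\oplus\mathcal{H}/D_0.\]

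The universal $G$-zip, classified by $\zeta$, is defined as follows (\cite{Zha} Theorem 2.4.1). Let $I$ be the scheme of tensor preserving isomorphisms $M\otimes\Ol_X\simeq\mathcal{H}$. The subscheme $I_+$ consists of those taking $M^1$ to $C^1$, and $I_-$ of those taking $(M^0)^{(p)}$ to $D_0$. The map $\varphi$ is induced by $\varphi_{\mathcal{H}}$. In other words, $(e_+,e_-)$ is a frame if and only if
\begin{equation}\label{eq frame}
\gr(e_-)=\varphi_{\mathcal{H}}\circ\gr(e_+)^{(p)}.
\end{equation}
The groups $P_+$ and $P_-^{(p)}$ are the stabilizers in $G_\kappa$ of $M^1$ and $(M^0)^{(p)}$, and their unipotent radicals are the kernels of their actions on the graded modules. So these data form a $G$-zip as soon as pairs $(e_+,e_-)$ satisfying \eqref{eq frame} exist \'etale locally. The next proof produces such pairs for every $p$. It also verifies, with its sign, the case of Katz's $p$-curvature formula (\cite{Kat72} Theorem 3.2) that we need.

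\begin{proposition}\label{prop universal}
The Gauss-Manin connection makes $(I,I_+,I_-,\varphi)$ a gauge on $X$.
\end{proposition}
\begin{proof}
Since the tensors are horizontal, $\nabla$ induces a connection on $I$. The remaining assertions are \'etale local. Take an affine scheme \'etale over $\mathscr{S}$ which has \'etale coordinates $x_1,\dots,x_n$ and an isomorphism $e_+$ as in (K1). Let $R$ be the $p$-adic completion of its coordinate ring, and $\tau$ the lift of Frobenius to $R$ with $\tau(x_j)=x_j^p$. We have $F:\tau^\ast\V_R\ra\V_R$, and $\tau^\ast(M\otimes R)=M\otimes R$. Define
\[e_-=F\circ\tau^\ast\big(e_+\circ\mu(p)^{-1}\big):M\otimes R[1/p]\lra\V_R[1/p].\]
This map is $F\circ\tau^\ast e_+$ on $\tau^\ast M^0$, and $p^{-1}F\circ\tau^\ast e_+$ on $\tau^\ast M^1$. It takes $M\otimes R$ into $\V_R$, since $F$ kills $(C^1)^{(p)}$ modulo $p$. On $\tau^\ast M^1$ we have $V\circ e_-=\tau^\ast e_+$. Hence the reduction of $e_-$ takes $(M^0)^{(p)}$ to $D_0$ and satisfies \eqref{eq frame}. In particular $e_-:M\otimes R\ra\V_R$ is an isomorphism. It preserves the tensors, by (K2) and because $\mu$ is a cocharacter of $\mathcal{G}$. Thus $(e_+,e_-)$ reduces to a frame.

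Let $\omega_+=\sum_ja_j\,dx_j$ be the form of $\nabla$ with respect to $e_+$. Decompose $a_j\in\Lie\,\mathcal{G}\otimes R$ according to the weights of $\mu$, as $a_j=a_{j,-1}+a_{j,0}+a_{j,1}$. Since $F$ is horizontal and $\mu(p)$ is constant, the form of $\nabla$ with respect to $e_-$ is
\[\omega=\tau^\ast\big(\Ad(\mu(p))\,\omega_+\big)=\sum_j\tau\big(a_{j,-1}+p\,a_{j,0}+p^2a_{j,1}\big)\,x_j^{p-1}dx_j.\]
Here we used $\tau^\ast dx_j=p\,x_j^{p-1}dx_j$. Modulo $p$ this is equation \eqref{eq standard}, and Lemma \ref{lemma standard} applies.
\end{proof}

\begin{theorem}\label{thm main}
Let $\xi:X\ra\BT_1$ classify the gauge of Proposition \ref{prop universal}. Then $\zeta=\pi\circ\xi$, and the morphisms $\xi$, $\pi$ and $\zeta$ are smooth.
\end{theorem}
\begin{proof}
The equality holds by construction. We check that the gauge is versal. Let $x\in X$ be a closed point, and consider the composition
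\[T_xX\xrightarrow{\ \theta_\nabla\ }I_+(\g/\p)_x\lra\Hom(C^1_x,\mathcal{H}_x/C^1_x)=H^1(\A_x,\T_{\A_x}).\]
It is the graded map of the Gauss-Manin connection. So, up to sign, it sends a tangent vector $v$ to the class of the first order deformation of $\A_x$ along $v$ (\cite{Kat72} Proposition 1.4.1.7). If $\theta_\nabla(v)=0$, this deformation is trivial. Then so is the deformation of $\A_x[p^\infty]$, and $v=0$ by (K3). Thus $\theta_\nabla$ is injective at $x$. Its source and target both have dimension $n$, so it is bijective.

Now $\xi$ is smooth by Theorem \ref{thm criterion}, $\zeta$ by Lemma \ref{lemma frames}, and $\pi$ by Proposition \ref{prop stack}. The statement over $\overline{\F}_p$ in Theorem \ref{thm intro} follows by base change.
\end{proof}

\end{document}
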